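# Stationary many-server queues with finite-mean service times: moderate deviations and the Halfin–Whitt limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a moderate deviation principle for the stationary number of customers in the first-come-first-served $G/GI/n$ queue with spare capacity of order $b_n\sqrt n$. It holds for every $b_n\to\infty$ with $b_n=o(\sqrt n)$ and every service law on $(0,\infty)$ with finite mean. The rate function is an explicit quadratic on the negative half-line and is given by an optimal stopping problem on the positive half-line. For $b_n=1$, the same proof gives convergence of the stationary laws, a formula for the limit, and its exact logarithmic upper tail.

## 1. Introduction

Let $Q_n$ be the stationary number of customers in a first-come-first-served queue with $n$ servers. The arrival rate is $\lambda_n$, and service times are i.i.d. with law $F$ and mean $1$. Suppose that $(n-\lambda_n)/(b_n\sqrt n)\to\beta>0$.

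**Known results for $b_n\to\infty$.** Puhalskii [16, Theorem 2.1], building on [15], proved a large deviation principle (LDP) with speed $b_n^2$ for $(Q_n-n)/(b_n\sqrt n)$. The rate function is a quasipotential, which is not evaluated there. The arrivals are renewal, with a spread-out interarrival time $\xi_n$ satisfying $\sup_n\mathbb E(n\xi_n)^2<\infty$, and they obey a functional moderate deviation principle. That theorem also requires:

1. $\log n=O(b_n^2)$ and $b_n=o(n^{1/6})$;
2. that $F$ is continuous and has unbounded support;
3. growth bounds on the moments of order about $b_n^2$ of the interarrival and service times, so that $F$ has all moments.

**Known results for $b_n=1$.** Convergence of the stationary laws is known for exponential [11], deterministic [12] and finitely supported lattice [7] service times. Aghajani and Ramanan [1] proved it for service laws with a smooth density, a bounded hazard rate and $3+\varepsilon$ moments. Tightness is known under $2+\varepsilon$ moments (Gamarnik and Goldberg [6]) and under $1+\varepsilon$ moments (Goldberg and Li [10]).

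Gamarnik and Momčilović [7] found the upper tail exponent in their setting and conjectured that it holds generally. The papers [6, 10] give upper bounds on the tail, with matching lower bounds for Poisson arrivals. Goldberg [9] bounds the delay probability and the lower tail.

**What is new.** We remove conditions 1–3 and the renewal assumption from Puhalskii's theorem, and we reduce the quasipotential to the formula (2) below. For $b_n=1$ we prove convergence with only a finite mean service time. We also obtain the tail exponents of [6, 7, 10] without Poisson arrivals.

The proof writes the stationary queue as the value of an optimal stopping problem for an auxiliary random walk. A maximal ergodic inequality then reduces that problem to a finite horizon.

## 2. Setting and results

Let $F$ be a law on $(0,\infty)$ with finite mean, and choose the time unit so that the mean is $1$. Write $\bar F=1-F$, and let $\eta$ have law $F$. Let $b_n\ge1$, $r_n=b_n^2$ and $d_n=b_n\sqrt n$. We treat two regimes together:

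- **(MD)** $b_n\to\infty$ and $b_n/\sqrt n\to0$;
- **(HW)** $b_n=1$.

Call real random variables $\zeta_n$ *asymptotically Gaussian with variance $v\geq 0$*, written AG$(v)$, if the following holds. In (MD), they satisfy the LDP with speed $r_n$ and rate $x^2/2v$. In (HW), they converge in law to $N(0,v)$. For $v=0$ the rate is $0$ at the origin and $\infty$ elsewhere.

The arrival times $\dots<a_0\le0<a_1<\dots$ of the $n$th system form a stationary ergodic point process of intensity $\lambda_n<n$. The service times $\eta_j$ are i.i.d. with law $F$ and independent of the arrivals. Put
$$A(t)=\max\{j:a_j\le t\},\qquad Y_n(t)=(A(t)-\lambda_nt)/d_n .$$
Let $W$ be a two-sided standard Brownian motion. We assume throughout:

- **(A0)** $\beta_n:=(n-\lambda_n)/d_n\to\beta\in(0,\infty)$.
- **(A1)** $\sup_n\sup_{0\le t\le1}\mathbb EY_n(t)^2<\infty$.
- **(A2)** For some $\sigma\ge0$, every finite sum $\sum_i\theta_iY_n(t_i)$ is AG with the variance of $\sigma\sum_i\theta_iW(t_i)$.

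By stationarity it suffices to check (A2) for $t_i\ge0$.

We use the minimal stationary regime, obtained by starting empty in the remote past (Loynes' construction; see [3, Chapter 2]). For spread-out renewal arrivals it is the unique stationary regime [2, Chapter XII]. Let $Q_n(t)$ be the number of customers present, and put
$$X_n(t)=(Q_n(t)-n)/d_n .$$

Define
$$c(t)=\int_0^\infty \bar F(|t|+u)\big(\sigma^2\bar F(u)+F(u)\big)\,du,\qquad z=c(0)=1+(\sigma^2-1)\int_0^\infty\bar F(u)^2du .$$
The function $c$ is nonnegative and Lipschitz, and it decreases to $0$ as $|t|\to\infty$. We assume $z>0$, which excludes only deterministic service with $\sigma=0$.

Let $S_0=0,S_1,S_2,\dots$ be a random walk with step law $F$, independent of everything else. The symbols $\mathsf P,\mathsf E$ refer to the walk only. Let $\mathcal T$ be the set of its bounded stopping times $\tau\ge1$. With $(S',\tau')$ an independent copy of $(S,\tau)$, put
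$$V(\tau)=\mathsf E\sum_{k<\tau}\sum_{l<\tau'}c(S_k-S'_l).\tag{1}$$
Sums over steps of the walk start at $0$.

**Theorem 1.** *In regime (MD), $X_n(0)$ satisfies the LDP with speed $b_n^2$ and the finite, continuous, good rate function*
$$I(x)=\begin{cases}\dfrac{(x+\beta)^2}{2z},&x\le0,\\[2ex]\displaystyle\inf_{\tau\in\mathcal T}\frac{(x+\beta\,\mathsf E\tau)^2}{2V(\tau)},&x\ge0.\end{cases}\tag{2}$$
*In particular, $\log\mathbb P(Q_n(0)\ge n)\sim-\beta^2b_n^2/2z$. If $F$ is continuous, $I$ equals the quasipotential of [16].*

The condition $b_n=o(\sqrt n)$ is necessary. Otherwise $X_n(0)$ is bounded below along a subsequence, whereas $I$ is finite everywhere. A finite mean is necessary for stability.

**Theorem 2.** *Let $G$ be a continuous centred stationary Gaussian process with covariance $c$. In regime (HW), $X_n(0)$ converges in law to the a.s. finite random variable*
$$X_\infty=\sup_{\tau\in\mathcal T}\mathsf E\sum_{k<\tau}\big(G(-S_k)-\beta\big).$$
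*Moreover, $-\log\mathbb P(X_\infty>x)\sim I(x)$ as $x\to\infty$.*

**Theorem 3.** *As $x\to\infty$:*

*(a) $I(x)/x\to2\beta/(\sigma^2+\operatorname{Var}\eta)$, the limit being $0$ if $\operatorname{Var}\eta=\infty$.*

*(b) If $\bar F(t)\sim C_Ft^{-\alpha}$ with $1<\alpha<2$, then*
$$I(x)\sim\frac{2-\alpha}{C_F}\Big(\frac{\alpha-1}{3-\alpha}\Big)^{2-\alpha}\beta^{3-\alpha}x^{\alpha-1}.$$

Theorems 2 and 3(a) give the exponent conjectured in [7]. Theorems 2 and 3(b) show that the upper bound of [10] is sharp for general arrivals, as suggested there.

The next proposition shows that Theorem 1 contains the main theorem of [16].

**Proposition 4.** *Suppose the arrivals are stationary renewal, with $\sup_n\mathbb E(n\xi_n)^2<\infty$. Let $A^\circ$ be the corresponding ordinary renewal process, and put $Y_n^\circ(t)=(A^\circ(t)-\lambda_nt)/d_n$. In (MD), suppose that $Y_n^\circ$ satisfies the LDP in $D(\mathbb R_+,\mathbb R)$ with speed $r_n$ and the Brownian rate function $\frac1{2\sigma^2}\int_0^\infty\dot a^2$. In (HW), suppose that $Y_n^\circ\Rightarrow\sigma W$. Then (A1) and (A2) hold.*

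For example, under (A0), Poisson arrivals are covered for every admissible $b_n$. In (HW), so is any time-scaled renewal process with finite interarrival variance.

## 3. Tools

We use the contraction principle and the Gärtner–Ellis theorem as in [4].

**Lemma 5.**

*(a) Sums of independent AG sequences are AG, and the variances add.*

*(b) Suppose that $\zeta_{n,p}$ is AG$(v_p)$ for each $p$, that $v_p\to v$, and that for every $\varepsilon>0$*
$$\lim_p\limsup_n\mathbb P(|\zeta_n-\zeta_{n,p}|>\varepsilon)^{1/r_n}=0.$$
*Then $\zeta_n$ is AG$(v)$.*

*(c) Let $\zeta_n\in\mathbb R^d$, and suppose that $\theta\cdot\zeta_n$ is AG$(\theta\cdot\Sigma\theta)$ for every $\theta$. In (HW), $\zeta_n\Rightarrow N(0,\Sigma)$. In (MD), $\zeta_n$ satisfies the LDP with rate $I_\Sigma(y)=\sup_\theta(\theta\cdot y-\frac12\theta\cdot\Sigma\theta)$.*

*Proof.* These facts are standard in (HW), so consider (MD). Part (a) follows from the product LDP and contraction. The property AG$(v)$ is equivalent to $r_n^{-1}\log\mathbb P(\pm\zeta_n>a)\to-a^2/2v$ for all $a>0$, which gives (b).

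In (c), the coordinates give exponential tightness. For $y\neq0$,
$$I_\Sigma(y)=\sup\{(\theta\cdot y)^2/(2\theta\cdot\Sigma\theta):\theta\cdot y>0\}.$$
Covering compact sets by half-spaces therefore gives the upper bound.

The lower bound needs proof only at $y=\Sigma\theta\ne0$. The half-space $\{x:\theta\cdot x\ge\theta\cdot y\}$ has probability $e^{-r_n(I_\Sigma(y)+o(1))}$, and $y$ is the unique minimiser of $I_\Sigma$ on it. By the upper bound, its part outside any neighbourhood of $y$ has exponentially smaller probability. ∎

For $L\ge1$ define
$$\|\zeta\|_{n,L}=\inf_{a\ge0}\big\{a+e^{Lr_n}\,\mathbb E(|\zeta|-a)^+\big\}.$$
This is the conditional value-at-risk of $|\zeta|$ [19]. It is a norm, equivalent to the $L^1$ norm for fixed $n$ and $L$, and it depends only on the law of $|\zeta|$.

Minkowski's integral inequality and Fatou's lemma give
$$\limsup_n\Big\|\int\zeta_n(y)\,\mu(dy)\Big\|_{n,L}\le\int\limsup_n\|\zeta_n(y)\|_{n,L}\,\mu(dy),\tag{3}$$
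provided that, for large $n$, the norms $\|\zeta_n(y)\|_{n,L}$ are dominated by one $\mu$-integrable function.

**Lemma 6.**

*(a) If $\|\zeta\|_{n,L}<a$, then $\mathbb P(|\zeta|>a)\le e^{-Lr_n}$ and $\mathbb E(|\zeta|-a)^+\le ae^{-Lr_n}$.*

*(b) Suppose that $\sup_n\mathbb E\zeta_n^2<\infty$ and that $\limsup_n\mathbb P(|\zeta_n|>a)^{1/r_n}\le2e^{-a^2/2v}$ for all $a>0$. Then $\limsup_n\|\zeta_n\|_{n,L}\le3\sqrt{vL}$. The tail condition holds if $\zeta_n$ is AG$(v)$.*

*Proof.* (a) There is $a'\in[0,a)$ with $\mathbb E(|\zeta|-a')^+<(a-a')e^{-Lr_n}$. Both claims follow.

(b) We may assume $v>0$. Take $a=\sqrt{6vL}$. In (MD), Cauchy–Schwarz gives
$$e^{Lr_n}\mathbb E(|\zeta_n|-a)^+\le C(2e^{-L}+o(1))^{r_n/2}\to0.$$
In (HW), the tails are dominated by $C/y^2$. Hence the upper limit of the same quantity is at most $e^L\int_a^\infty2e^{-y^2/2v}dy\le\sqrt v/2$. ∎

We also use Freedman's inequality [5]. For martingale differences $D_j$ with $|D_j|\le1$, whose conditional variances sum to $\Lambda$,
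$$\mathbb P\Big(\Big|\sum_jD_j\Big|>a,\ \Lambda\le v\Big)\le2\exp\Big(-\frac{a^2}{2v+2a}\Big).\tag{4}$$
By Fatou's lemma this extends to absolutely convergent sums over $j\in\mathbb Z$.

Finally, for $p\in\mathbb N$ put $\pi_p(t)=\lfloor pt\rfloor/p$ if $|t|\le p$, and $\pi_p(t)=0$ otherwise. Then $\pi_p$ has finite range, $\pi_p(t)\to t$, and $|\pi_p(t)-t|\le1+|t|$.

## 4. The optimal stopping functional

Let $\mathcal L$ be the set of Borel functions $g$ on $\mathbb R$ such that $|g(t)|/(1+|t|)$ is bounded on every half-line $(-\infty,T]$. The operator $F*g(t)=\int g(t-u)F(du)$ preserves $\mathcal L$. For $g\in\mathcal L$ define
$$J(g,\tau)=\mathsf E\sum_{k<\tau}g(-S_k),\qquad\Psi_m(g)=\sup_{\tau\in\mathcal T,\ \tau\le m}J(g,\tau),\qquad\Psi(g)=\sup_m\Psi_m(g).$$
Backward induction gives $\Psi_m(g)=v_m(0)$, where
$$v_1=g,\qquad v_{m+1}=g+F*v_m^+.\tag{5}$$
The functions $v_m$ increase with $m$. Also,
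$$|\Psi_m(g)-\Psi_m(g')|\le\sum_{k<m}\mathsf E|g(-S_k)-g'(-S_k)|.\tag{6}$$
The same bound holds for each $J(\cdot,\tau)$ with $\tau\le m$, and its right side is the distance in a separable $L^1$ space. Hence one countable subset of $\mathcal T$ suffices to compute $\Psi(g)$ for all $g$.

**Lemma 7.** *Let $g,x\in\mathcal L$ satisfy $x=g+F*x^+$, with $x(-t)^+=o(t)$ as $t\to\infty$. Suppose that $J(g,\tau)\le K-\gamma\,\mathsf E\tau$ for all $\tau\in\mathcal T$, where $\gamma>0$. Then $x(0)=\Psi(g)$.*

*Proof.* By induction $x\ge v_m$, so $x(0)\ge\Psi(g)$.

Let $\tau^*=\inf\{k\ge1:x(-S_k)\le0\}$. Iterating the equation gives, for $m\geq1$,
$$x(0)=J(g,\tau^*\wedge m)+\Delta_m,\qquad\Delta_m=\mathsf E[x(-S_m)^+;\tau^*>m].$$
For each $\varepsilon>0$ we have $x(-t)^+\le C_\varepsilon+\varepsilon t$ on $t\geq0$. By Wald's identity,
$$\Delta_m\le C_\varepsilon\mathsf P(\tau^*>m)+\varepsilon\,\mathsf E(\tau^*\wedge m).$$
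Taking $\varepsilon=\gamma/2$ gives $x(0)\le K+C_{\gamma/2}-\frac\gamma2\mathsf E(\tau^*\wedge m)$, so $\mathsf E\tau^*<\infty$. Then $\limsup_m\Delta_m\le\varepsilon\mathsf E\tau^*$ for every $\varepsilon$. Thus $\Delta_m\to0$ and $x(0)\le\Psi(g)$. ∎

Call a process $R$ *regular* if $R(t)=R(0)\circ\vartheta_t$ for a measurable measure-preserving flow $\vartheta$, if $R(0)$ is integrable, and if its paths lie a.s. in $\mathcal L$. For a fixed flow, regularity is preserved by linear combinations, positive parts and convolution with $F$.

The next proof is Garsia's argument for Hopf's maximal ergodic lemma [8].

**Lemma 8.** *If $R\ge0$ is regular and $\varepsilon>0$, then*
$$\mathbb P\big(J(R,\tau)>\varepsilon\,\mathsf E\tau\text{ for some }\tau\in\mathcal T\big)\le\mathbb ER(0)/\varepsilon.$$

*Proof.* Apply (5) to $g=R-\varepsilon$. Since $v_m\le g+F*v_m^+$,
$$\mathbb Ev_m(0)^+\le\mathbb E[g(0);v_m(0)>0]+\mathbb E\,F*v_m^+(0).$$
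By stationarity the last term equals the left side, which is finite. Hence $\varepsilon\,\mathbb P(v_m(0)>0)\le\mathbb ER(0)$. Let $m\to\infty$. ∎

Consider regular processes $G_n$ with the following property.

**(H)** There is a bounded Borel function $\omega\ge0$, with $\omega(t)\to0$ as $|t|\to\infty$, such that for all $L\geq 1$, $\ell\geq1$ and $t_1,\dots,t_\ell$,
$$\limsup_n\Big\|\frac1\ell\sum_iG_n(t_i)\Big\|_{n,L}\le\Big(\frac L{\ell^2}\sum_{i,i'}\omega(t_i-t_{i'})\Big)^{1/2}.$$

**Lemma 9.** *Assume (H). For all $\varepsilon>0$ and $L\ge1$ there is $K$ such that, for large $n$, with probability at least $1-e^{-Lr_n}$,*
$$\mathsf E\sum_{m\le k<\tau}G_n(-S_k)\le K\,\mathsf P(\tau>m)+\varepsilon\,\mathsf E\tau\qquad\text{for all }m\ge0,\ \tau\in\mathcal T.\tag{7}$$

*Proof.* We use the standard decomposition into an average and a coboundary:
$$G_n=\bar G+H-F*H,$$
where
$$\bar G(t)=\frac1\ell\sum_{k<\ell}\mathsf EG_n(t-S_k),\qquad H(t)=\sum_{k<\ell}\Big(1-\frac{k+1}\ell\Big)\mathsf EG_n(t-S_k).$$
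By (H) and (3), with domination supplied by stationarity,
$$\limsup_n\|\bar G(0)\|_{n,L}\le\Big(\frac L{\ell^2}\sum_{k,l<\ell}\mathsf E\,\omega(S_k-S_l)\Big)^{1/2}.$$
The right side tends to $0$ as $\ell\to\infty$, because $S_k\to\infty$. Fix $\ell$ so that it is less than $\varepsilon/8$.

Similarly, for any $L'\ge L$,
$$\limsup_n\|H(0)\|_{n,L'}<K':=1+\ell\sqrt{L'\omega(0)}.$$
Choose $L'$ so large that $K'e^{-(L'-L)}\le\varepsilon/8$, and put
$$R=(|\bar G|-\varepsilon/8)^++(|H|-K')^+.$$
Lemma 6(a) and $r_n\ge1$ give $\mathbb ER(0)\le\frac\varepsilon4e^{-Lr_n}$ for large $n$. By Lemma 8, with probability at least $1-e^{-Lr_n}$ we have $J(R,\tau)\le\frac\varepsilon4\mathsf E\tau$ for all $\tau\in\mathcal T$. Work on this event.

Since $\{\tau>k\}$ is determined by $S_0,\dots,S_k$, the coboundary telescopes:
$$\mathsf E\sum_{m\le k<\tau}(H-F*H)(-S_k)=\mathsf E[H(-S_m)-H(-S_\tau);\tau>m].$$
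Thus the left side of (7) is at most
$$\tfrac\varepsilon8\mathsf E\tau+2K'\mathsf P(\tau>m)+J(R,\tau+1).$$
Finally $J(R,\tau+1)\le\frac\varepsilon2\mathsf E\tau$, so (7) holds with $K=2K'$. ∎

**Proposition 10.** *Assume (H) and put $g_n=G_n-\beta_n$. For all $\varepsilon>0$ and $L\ge1$ there are $K$ and $m_0$ such that, for large $n$, with probability at least $1-3e^{-Lr_n}$:*

*(i) $|G_n(0)|\le K$, and $J(g_n,\tau)\le K-\frac\beta2\mathsf E\tau$ for all $\tau\in\mathcal T$;*

*(ii) $0\le\Psi(g_n)-\Psi_m(g_n)\le\varepsilon$ for all $m\ge m_0$.*

*Proof.* For large $n$, $3\beta/4\le\beta_n\le2\beta$. Apply Lemma 6(a) to $G_n(0)$, and apply (7) with $m=0$ and tolerance $\beta/4$. This gives (i) outside an event of probability at most $2e^{-Lr_n}$.

In computing $\Psi(g_n)$ we may discard every $\tau$ with $J(g_n,\tau)<J(g_n,1)$. Under (i), $J(g_n,1)\ge-K-2\beta$. The remaining stopping times therefore satisfy
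$$\mathsf E\tau\le C:=4(K+\beta)/\beta.$$
Apply Lemma 9 again, with tolerance $\varepsilon/2C$, and call its constant $K_1$. For the remaining $\tau$,
$$J(g_n,\tau)-J(g_n,\tau\wedge m)\le K_1C/m+\varepsilon/2.$$
This proves (ii). ∎

## 5. The stationary queue

### 5.1 An exact equation

Let $s_j\ge a_j$ be the time at which customer $j$ starts service. Put $B(t)=\max\{j:s_j\le t\}$ and $\mathcal F_j=\sigma(A;\ \eta_i,\ i\le j)$. We use these standard properties of the minimal stationary regime:

- The $s_j$ are nondecreasing, and $s_j\to\pm\infty$ as $j\to\pm\infty$.
- Each $s_j$ is $\mathcal F_{j-1}$-measurable.
- The number in service at time $t$ is $Q_n(t)\wedge n$, and the number waiting is $A(t)-B(t)=d_nX_n(t)^+$.

Fix $\delta>0$ with $\bar F(\delta)\ge\frac12$, and put $\chi(u)=\sum_{i\ge0}\bar F(|u|+i\delta)$. Since $F$ has finite mean, $\chi$ is bounded and tends to $0$ at infinity. For $s\le t$ let
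$$\Gamma(s,t)=\sum_{j:\,s_j\le s}\bar F(t-s_j).$$

**Lemma 11.** *The increments of $B$ are integrable, and*
$$\mathbb E\Gamma(s,t)\le4n\chi(t-s),\qquad\mathbb P\big(\Gamma(s,t)>5n\chi(t-s)\big)\le2^{1-n}.$$

*Proof.* Since $\{B(u)+1=j\}\in\mathcal F_{j-1}$, the service times of the customers who start after time $u$ are i.i.d. with law $F$.

Among those who start in $(u,u+\delta]$, at most $n$ have service time exceeding $\delta$, since all such customers are in service at time $u+\delta$. So $N=B(u+\delta)-B(u)$ is stochastically dominated by the number of fair coin tosses needed for $n+1$ heads. Hence $\mathbb EN\le4n$ and $\mathbb E(4/3)^N\le2^{n+1}$.

Now
$$\Gamma(s,t)\le\sum_{i\ge0}\bar F(t-s+i\delta)\,\big[B(s-i\delta)-B(s-(i+1)\delta)\big].$$
This gives the bound on the mean, and shows that $\Gamma(s,t)=0$ if $\chi(t-s)=0$. Otherwise, Jensen's inequality gives $\mathbb E(4/3)^{\Gamma(s,t)/\chi(t-s)}\le2^{n+1}$. Apply Markov's inequality and $(3/4)^5<1/4$. ∎

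By the ergodic theorem, $A(-t)/t$ and $B(-t)/t$ converge a.s. as $t\to\infty$. Therefore $X_n\in\mathcal L$, and $X_n(-t)^+/t$ converges a.s. The limit is $0$, because the law of $X_n(-t)$ does not depend on $t$. Thus
$$X_n(-t)^+=o(t)\quad\text{a.s.}\tag{8}$$

With $\bar F=1$ on $(-\infty,0]$, put
$$D_j(t)=\mathbf 1\{\eta_j>t-s_j\}-\bar F(t-s_j),\qquad M(t)=\sum_{j\in\mathbb Z}D_j(t).$$
The terms with $s_j>t$ vanish, and $\sum_j|D_j(t)|\le n+\Gamma(t,t)<\infty$. For fixed $t$, the $D_j(t)$ are martingale differences in the customer index $j$. For $s\le t$,
$$\sum_j\mathbb E[D_j(s)D_j(t)\mid\mathcal F_{j-1}]=\sum_jF(s-s_j)\bar F(t-s_j)\le\Gamma(s,t).\tag{9}$$
In particular, $\mathbb EM(t)^2\le4n\chi(0)$.

Counting the customers in service gives
$$Q_n(t)\wedge n=\Gamma(t,t)+M(t)=B(t)-F*B(t)+M(t).$$
Substituting $B=A-d_nX_n^+$, we obtain
$$X_n=G_n-\beta_n+F*X_n^+,\qquad G_n:=(Y_n-F*Y_n)+M/d_n.\tag{10}$$
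This is the stationary form of Reed's equation [18, 17]. The process $G_n$ is regular.

### 5.2 The arrival noise

Put $G_n^A=Y_n-F*Y_n$ and $c_A(t)=\sigma^2\int_0^\infty\bar F(u)\bar F(|t|+u)\,du$.

**Lemma 12.** *For each $L$ there is $C_L$ such that, for large $n$, $\|Y_n(t)\|_{n,L}\le C_L(1+|t|)$ for all $t$. Also $\sup_n\mathbb EG_n^A(0)^2<\infty$, and $\sum_i\theta_iG_n^A(t_i)$ is AG with variance $\sum_{i,i'}\theta_i\theta_{i'}c_A(t_i-t_{i'})$.*

*Proof.* By (A1) and stationarity of increments, $(\mathbb EY_n(t)^2)^{1/2}\le C(1+|t|)$. Since $F$ has finite mean, the second moment bound follows.

The function $\varphi_n(t)=\|Y_n(t)\|_{n,L}$ is continuous, even and subadditive. Lemma 6(b) gives $\limsup_n\varphi_n(t)\le3\sigma\sqrt{L|t|}$. Hence the set
$$E_n=\{u\in[0,4]:\varphi_n(u)\le6\sigma\sqrt L+1\}$$
has Lebesgue measure greater than $3$ for large $n$. Every $t\in[0,1]$ is then a difference of two points of $E_n$. Subadditivity gives the norm bound.

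Replace $F*Y_n$ by $F*(Y_n\circ\pi_p)$. The resulting linear combinations involve finitely many values of $Y_n$, so they are AG by (A2). By (3), the upper limit of the norm of the error at time $t$ is at most
$$3\sigma\sqrt L\int|t-u-\pi_p(t-u)|^{1/2}F(du).$$
This tends to $0$ as $p\to\infty$.

The same approximations applied to $\sigma W$ converge in $L^2$ to
$$\sigma(W-F*W)(t)=\sigma\int_{-\infty}^t\bar F(t-s)\,dW(s),$$
which has covariance $c_A$. Lemmas 6(a) and 5(b) finish the proof. ∎

### 5.3 The stopping representation

**Lemma 13.** *The processes $G_n$ in (10) satisfy (H).*

*Proof.* Put
$$\zeta_n=\frac1{\ell d_n}\sum_iM(t_i),\qquad v=\frac5{\ell^2}\sum_{i,i'}\chi(t_i-t_{i'}).$$
The martingale differences of $d_n\zeta_n$ are bounded by $1$. By (9) and Lemma 11, their conditional variances sum to at most $nv$, except with probability at most $\ell^22^{1-n}$. So (4) gives
$$\mathbb P(|\zeta_n|>a)\le2\exp\Big(-\frac{a^2r_n}{2v+2ab_n/\sqrt n}\Big)+\ell^22^{1-n}.$$
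Since $r_n=o(n)$ and $\mathbb E\zeta_n^2\le4\chi(0)$, Lemma 6(b) applies to $\zeta_n$. By Lemma 12 it also applies to $\ell^{-1}\sum_iG_n^A(t_i)$. Thus (H) holds with $\omega=18(c_A+5\chi)$. ∎

Proposition 10 therefore applies to the queue. By Lemma 7, (8) and (10), on the event of that proposition we have
$$X_n(0)=\Psi(G_n-\beta_n)\le K,\qquad F*X_n^+(0)=X_n(0)-G_n(0)+\beta_n\le2K+2\beta.\tag{11}$$

### 5.4 The limit of the noise

**Lemma 14.** *Every finite sum $\sum_i\theta_iG_n(t_i)$ is AG with variance $\sum_{i,i'}\theta_i\theta_{i'}c(t_i-t_{i'})$.*

*Proof.* Define $D_j^0(t)$ and $M^0(t)$ by replacing $s_j$ with the deterministic time $j/\lambda_n$. Then $M^0$ is independent of the arrivals.

Given $\mathcal F_{j-1}$, the variable $D_j(t)-D_j^0(t)$ is, up to sign, the centred indicator that $\eta_j$ lies in an interval. It is thus a martingale difference bounded by $1$. The sum of the conditional variances is at most
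$$\begin{aligned}\sum_j|F(t-s_j)-F(t-j/\lambda_n)|&=\int\big|B(t-u)-\lfloor\lambda_n(t-u)\rfloor\big|\,F(du)\\&\le1+d_n\big(F*|Y_n|(t)+F*X_n^+(t)\big).\end{aligned}$$
Fix $L$. By Lemma 12, (11) and stationarity, this is at most $Cd_n$ with probability at least $1-4e^{-Lr_n}$, where $C$ does not depend on $n$. By (4),
$$\mathbb P\big(|M(t)-M^0(t)|>\varepsilon d_n\big)\le4e^{-Lr_n}+2\exp\Big(-\frac{\varepsilon^2d_n}{2C+2\varepsilon}\Big).$$
Here $d_n/r_n\to\infty$ and $L$ is arbitrary. By Lemma 5(b) we may replace $M$ by $M^0$.

The variables $Z_j=\sum_i\theta_iD_j^0(t_i)$ are independent, centred and uniformly bounded. For $s\le t$, as $\lambda_n/n\to1$,
$$\frac1n\sum_jF(s-j/\lambda_n)\bar F(t-j/\lambda_n)\to\int_0^\infty F(u)\bar F(t-s+u)\,du=(c-c_A)(t-s).$$
These Riemann sums converge because the integrand is a.e. continuous and dominated by the monotone integrable function $\bar F$. Hence
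$$\frac1n\sum_j\mathbb EZ_j^2\to v:=\sum_{i,i'}\theta_i\theta_{i'}(c-c_A)(t_i-t_{i'}).$$

As $y\to0$, $\log\mathbb Ee^{yZ_j}=\frac12y^2\mathbb EZ_j^2\,(1+O(y))$, uniformly in $j$ and $n$. Taking $y=\theta b_n/\sqrt n$ gives
$$r_n^{-1}\log\mathbb E\exp\Big(\theta r_n\sum_jZ_j/d_n\Big)\to\theta^2v/2\qquad(\theta\in\mathbb R).$$
So $\sum_jZ_j/d_n$ is AG$(v)$. This follows from Gärtner–Ellis in (MD), and from convergence of moment generating functions in (HW). Lemmas 12 and 5(a) complete the proof. ∎

## 6. Proofs of Theorems 1 and 2

### 6.1 Finite-dimensional approximation

Put $X_n^{m,p}=\Psi_m(G_n\circ\pi_p-\beta)$. By (6), this is a fixed Lipschitz function of finitely many values of $G_n$. Lemmas 14 and 6(b), together with (3), give
$$\limsup_n\Big\|\sum_{k<m}\mathsf E\big|G_n(-S_k)-G_n(\pi_p(-S_k))\big|\Big\|_{n,L}\le3\sqrt L\,\delta_{m,p},$$
where
$$\delta_{m,p}=\sum_{k<m}\mathsf E\sqrt{2z-2c\big(S_k+\pi_p(-S_k)\big)}.$$
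For fixed $m$, $\delta_{m,p}\to0$ as $p\to\infty$.

Combine this with (6), Proposition 10(ii) and (11). Given $\varepsilon$ and $L$, for all large $m$ and then all large $p$,
$$\mathbb P\big(|X_n(0)-X_n^{m,p}|>\varepsilon\big)\le4e^{-Lr_n}\qquad\text{for large }n.\tag{12}$$

### 6.2 The LDP

Let $\mathcal H=L^2(\mathbb R,ds)\oplus L^2(\mathbb R\times(0,\infty),ds\,F(dy))$, and let $\mathcal B_\rho$ be its closed ball of radius $\rho$ about $0$. Define $e_t\in\mathcal H$ by
$$e_t=\Big(\sigma\mathbf 1\{s\le t\}\bar F(t-s),\ \ \mathbf 1\{y>t-s\}-\bar F(t-s)\Big).$$
Then $\langle e_t,e_{t'}\rangle=c(t-t')$. For $u\in\mathcal H$ put
$$h_u(t)=\langle u,e_t\rangle,\qquad f(u)=\Psi(h_u-\beta),\qquad f_{m,p}(u)=\Psi_m(h_u\circ\pi_p-\beta).$$

Apply the decomposition of Lemma 9 to $h_u$, with $u\in\mathcal B_\rho$. It satisfies
$$|\bar G|\le\rho\Big(\ell^{-2}\sum_{k,l<\ell}\mathsf Ec(S_k-S_l)\Big)^{1/2},\qquad|H|\le\ell\rho\sqrt z.$$
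So that proof works with $R=0$, and (7) holds for $h_u$ uniformly on $\mathcal B_\rho$. The proof of Proposition 10 then shows that $f$ is bounded on $\mathcal B_\rho$, and that $\Psi_m(h_u-\beta)\to f(u)$ uniformly there.

By (6), $|f_{m,p}(u)-\Psi_m(h_u-\beta)|\le\rho\,\delta_{m,p}$. We can therefore choose $m,p$ so that both (12) and
$$\sup_{\mathcal B_\rho}|f-f_{m,p}|\le\varepsilon\tag{13}$$
hold. Each $f_{m,p}$ is weakly continuous, so $f$ is weakly continuous on the weakly compact set $\mathcal B_\rho$. Thus
$$\tilde I(x)=\inf\{\tfrac12\|u\|^2:f(u)=x\}$$
is a good rate function, with $\{\tilde I\le\rho^2/2\}=f(\mathcal B_\rho)$.

Now assume (MD). By Lemmas 14 and 5(c) and contraction, $X_n^{m,p}$ satisfies the LDP with rate $\inf\{\frac12\|u\|^2:f_{m,p}(u)=x\}$. Take $\rho=\sqrt{2L}$ in (13).

For a closed set $E$, (12) and (13) give
$$\limsup_nr_n^{-1}\log\mathbb P(X_n(0)\in E)\le-\min\Big\{L,\ \inf_{\operatorname{dist}(x,E)\le2\varepsilon}\tilde I(x)\Big\}.$$
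Letting $\varepsilon\to0$ and $L\to\infty$ gives the upper bound.

For $u\in\mathcal H$, take $L>\frac12\|u\|^2$. Then
$$\mathbb P\big(|X_n(0)-f(u)|<3\varepsilon\big)\ge\mathbb P\big(|X_n^{m,p}-f_{m,p}(u)|<\varepsilon\big)-4e^{-Lr_n}\ge e^{-r_n(\|u\|^2/2+o(1))}.$$
This gives the lower bound. So the LDP holds with rate $\tilde I$.

### 6.3 Evaluation of the rate function

Put $e^\tau=\mathsf E\sum_{k<\tau}e_{-S_k}$. Then
$$f(u)=\sup_\tau\big(\langle u,e^\tau\rangle-\beta\mathsf E\tau\big),\qquad\|e^\tau\|^2=V(\tau),\qquad z\le V(\tau)\le z(\mathsf E\tau)^2.$$

The choice $\tau=1$ shows that $f\ge-\beta-\rho\sqrt z$ on $\mathcal B_\rho$. Equality holds at $u=-\rho e_0/\sqrt z$, because then $h_u\le0$ and $\tau=1$ is optimal.

The maximum of $f$ on $\mathcal B_\rho$ is
$$\phi(\rho)=\sup_\tau\big(\rho\sqrt{V(\tau)}-\beta\mathsf E\tau\big).$$
This function is finite, convex, continuous and strictly increasing, and $\phi(0)=-\beta$. By connectedness,
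$$\{\tilde I\le\rho^2/2\}=f(\mathcal B_\rho)=[-\beta-\rho\sqrt z,\ \phi(\rho)].\tag{14}$$

So $\tilde I$ is finite and continuous, and it equals $(x+\beta)^2/2z$ for $x\le-\beta$. For $x\ge-\beta$ it is increasing, and
$$\sqrt{2\tilde I(x)}=\phi^{-1}(x)=\inf_\tau\frac{x+\beta\mathsf E\tau}{\sqrt{V(\tau)}}.$$
If $-\beta\le x\le0$, each ratio is at least $(x/\mathsf E\tau+\beta)/\sqrt z\ge(x+\beta)/\sqrt z$, with equality for $\tau=1$. Hence $\tilde I=I$. The asymptotics of $\mathbb P(Q_n(0)\ge n)$ follow from the LDP and the continuity of $I$.

### 6.4 Identification with the quasipotential

Let $F$ be continuous. The quasipotential, in the form established in [16, Theorem 6.1], is the infimum of
$$\tfrac12\int_0^\infty\dot w(s)^2ds+\tfrac12\int_0^\infty\!\!\int_0^1\dot k(y,s)^2dy\,ds$$
over controls with $\int_0^1\dot k(y,s)\,dy=0$ for which $q(T)=x$ at some time $T$. Here $q$ is the locally bounded solution of
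$$q(t)=-\beta+\int_0^tq(t-s)^+F(ds)+\sigma\int_0^t\bar F(t-s)\dot w(s)\,ds+\int_0^t\!\!\int_0^{t-s}\dot k(F(y),s)\,F(dy)\,ds.$$

Put $u=(\dot w(s),-\dot k(F(y),s))$, extended by $0$ to $s<0$. Extend $q$ by $-\beta$ to $t<0$. The equation becomes $q=h_u-\beta+F*q^+$, and the cost is $\frac12\|u\|^2$. The mean-zero constraint does not affect the infimum, since centring the second component of $u$ in $y$ preserves $h_u$ and does not increase $\|u\|$.

Shift time by $T$ and apply Lemma 7, whose drift hypothesis was checked in §6.2. The quasipotential becomes
$$\inf\{\tfrac12\|u\|^2:u\in\mathcal H_0,\ f(u)=x\},$$
where $\mathcal H_0$ consists of those $u$ that vanish for all sufficiently negative $s$. This is at least $I(x)$.

Conversely, let $\rho^2/2>I(x)$. By (14), $x$ is an interior point of $f(\mathcal B_\rho)$. The set $\mathcal B_\rho\cap\mathcal H_0$ is convex and dense in $\mathcal B_\rho$. Its image is therefore a dense subinterval of $f(\mathcal B_\rho)$, and so contains $x$. Theorem 1 is proved. ∎

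### 6.5 Proof of Theorem 2

Since $c$ is Lipschitz, $G$ has a continuous version with $\mathbb E\sup_{[0,1]}|G|<\infty$. So $G$ is regular. The constant sequence $G_n\equiv G$ satisfies (H) with $r_n=1$ and $\omega=9c$.

By Proposition 10, $\Psi(G-\gamma)<\infty$ a.s. for every $\gamma>0$. The argument of §6.1 shows that $\Psi_m(G\circ\pi_p-\beta)\to X_\infty$ in probability, as $p\to\infty$ and then $m\to\infty$.

For the queue in regime (HW), Lemma 14 gives $X_n^{m,p}\Rightarrow\Psi_m(G\circ\pi_p-\beta)$. Together with (12), this proves $X_n(0)\Rightarrow X_\infty$.

For the tail, fix $x>0$ and consider the centred jointly Gaussian variables
$$\Xi_\tau=\frac{J(G,\tau)}{x+\beta\mathsf E\tau}.$$
The supremum of their variances is $1/(2I(x))$. For $\varepsilon>0$,
$$\{\sup\nolimits_\tau\Xi_\tau>\varepsilon\}=\{\Psi(G-\varepsilon\beta)>\varepsilon x\}.\tag{15}$$
For $\varepsilon=1$ this is the event $\{X_\infty>x\}$. Hence
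$$\mathbb P(X_\infty>x)\ge\sup_\tau\mathbb P(\Xi_\tau>1)=\mathbb P\big(N(0,1)>\sqrt{2I(x)}\big).$$

Now fix $\varepsilon\in(0,1)$ and restrict $\tau$ to the countable set described after (6). The probability of (15) tends to $0$ as $x\to\infty$. So for large $x$, a median of $\sup_\tau\Xi_\tau$ is at most $\varepsilon$.

Borell's inequality [13, Chapter 3] states that an a.s. finite supremum of countably many centred jointly Gaussian variables, with variances at most $s^2$, exceeds its median by more than $y$ with probability at most $e^{-y^2/2s^2}$. Therefore
$$\mathbb P(X_\infty>x)\le e^{-(1-\varepsilon)^2I(x)}.$$
Since $I(x)\to\infty$ by (14), the two bounds prove the claim. ∎

## 7. Proof of Theorem 3

Let $U=\sum_{k\ge0}F^{*k}$ be the renewal measure. For a stopping time $\tau$ put
$$\nu(\cdot)=\sum_k\mathsf P(S_k\in\cdot\,,\ k<\tau).$$
Then $\nu\le U$, and $\nu$ has mass $\mathsf E\tau$. Elementary renewal theory gives, for each $\varepsilon>0$,
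$$U[t,t+y]\le U[0,y]\le(1+\varepsilon)y+C_\varepsilon.\tag{16}$$

**(a)** Put $\kappa=\sigma^2+\operatorname{Var}\eta$. Let $D=|\eta-\eta'|$, where $\eta'$ is an independent copy of $\eta$.

At $s=-t\le0$, the first component of $e^\tau$ is $\sigma\mathsf P(S_\tau>t)$. The second is the function $y\mapsto\nu(t-y,\infty)$ minus its $F$-mean. Hence
$$V(\tau)=\sigma^2\int_0^\infty\mathsf P(S_\tau>t)^2dt+\frac12\,\mathbb E\int_{\mathbb R}\nu(t,t+D]^2dt.\tag{17}$$
By Blackwell's theorem, $U(t,t+D]\to D$ a.s. as $t\to\infty$. This includes the arithmetic case, where $D$ is a multiple of the span.

Suppose that $\kappa<\infty$. By Wald's identity, the first term of (17) is at most $\sigma^2\mathsf E\tau$. The second is at most $\int\psi\,d\nu$, where
$$\psi(a)=\frac12\,\mathbb E\int_{a-D}^aU(t,t+D]\,dt.$$
By (16) and dominated convergence, $\psi$ is bounded and tends to $\frac12\mathbb ED^2=\operatorname{Var}\eta$ as $a\to\infty$. Since $\nu\le U$, for each $\varepsilon>0$ there is $C$ with $V(\tau)\le(\kappa+\varepsilon)(\mathsf E\tau+C)$ for all $\tau$. Also
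$$(x+\beta\mathsf E\tau)^2\ge4\beta(x-\beta C)(\mathsf E\tau+C).$$
So $I(x)\ge2\beta(x-\beta C)/(\kappa+\varepsilon)$ for large $x$.

For the reverse bound, allow $\kappa=\infty$ and let $\tau_T=\min\{k:S_k>T\}$. This stopping time may be used in (2), by monotone convergence along $\tau_T\wedge m$. Its measure $\nu$ is the restriction of $U$ to $[0,T]$. Thus $\mathsf E\tau_T\sim T$, and
$$V(\tau_T)\ge\sigma^2T+\frac12\,\mathbb E\int_0^{(T-D)^+}U(t,t+D]^2dt.$$
Fatou's lemma gives $\liminf_TV(\tau_T)/T\ge\kappa$. Taking $T=x/\beta$ yields $\limsup_xI(x)/x\le2\beta/\kappa$.

**(b)** Here
$$c(t)=\int_t^\infty\bar F(u)\,du+O(\bar F(t))\sim\frac{C_F}{\alpha-1}t^{1-\alpha}.$$
Put $\kappa_\alpha=2C_F/\big((\alpha-1)(2-\alpha)(3-\alpha)\big)$.

Let $T=\mathsf E\tau$, and let $y:(0,T)\to[0,\infty)$ be the quantile function of $\nu$. For $a<a'$, (16) gives
$$a'-a\le\nu[y(a),y(a')]\le(1+\varepsilon)(y(a')-y(a))+C_\varepsilon.$$
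Since $c$ decreases on $[0,\infty)$,
$$V(\tau)=\int_0^T\!\!\int_0^Tc(y(a)-y(a'))\,da\,da'\le\int_0^T\!\!\int_0^Tc\Big(\frac{(|a-a'|-C_\varepsilon)^+}{1+\varepsilon}\Big)da\,da'.$$
The right side depends on $\tau$ only through $T$. It is asymptotic to $(1+\varepsilon)^{\alpha-1}\kappa_\alpha T^{3-\alpha}$ as $T\to\infty$.

For the constant stopping time $m$,
$$V(m)=m^2\,\mathsf E\int_0^1\!\!\int_0^1c\big(S_{\lfloor ma\rfloor}-S'_{\lfloor ma'\rfloor}\big)\,da\,da'.$$
The law of large numbers and Fatou's lemma give $\liminf_mV(m)/m^{3-\alpha}\ge\kappa_\alpha$.

Stopping times with bounded mean contribute order $x^2$ in (2) and can be ignored. Therefore
$$I(x)\sim\min_{T>0}\frac{(x+\beta T)^2}{2\kappa_\alpha T^{3-\alpha}}.$$
The minimum is attained at $T=(3-\alpha)x/((\alpha-1)\beta)$ and has the stated value. ∎

**Example.** For deterministic service, $c(t)=\sigma^2(1-|t|)^+$ and all stopping times are constant. So for $x\ge0$,
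$$I(x)=\min_{k\ge1}\frac{(x+\beta k)^2}{2\sigma^2k}.$$
In particular, $I$ need not be convex.

## 8. Proof of Proposition 4

For a stationary renewal process,
$$\operatorname{Var}A(t)=2\lambda_n\int_0^t\big(\mathbb EA^\circ(u)-\lambda_nu+\tfrac12\big)\,du.$$
Lorden's inequality [14] gives $\mathbb EA^\circ(u)-\lambda_nu\le\lambda_n^2\mathbb E\xi_n^2$. This proves (A1); the same variance bound appears in [16, Appendix A].

Call a sequence of events $E_n$ *negligible* if $\mathbb P(E_n)^{1/r_n}\to0$. The assumed functional limit is carried by continuous paths. So finite linear combinations of values of $Y_n^\circ$ are AG with the required variances. For the same reason, whenever $\delta_n\to0$ and $T,\varepsilon>0$, the events
$$\Big\{\sup_{s,t\in[0,T],\ |s-t|\le\delta_n}|Y_n^\circ(t)-Y_n^\circ(s)|\ge\varepsilon\Big\}\tag{18}$$
are negligible.

Take $\delta_n=\varepsilon d_n/\lambda_n\to0$. If the first interarrival time of $A^\circ$ exceeds $\delta_n$, then $Y_n^\circ(\delta_n)=-\varepsilon$. So $\{\xi_n>\delta_n\}$ is negligible. The first arrival time $a_1$ of the stationary process satisfies
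$$\mathbb P(a_1>\delta_n)=\lambda_n\mathbb E(\xi_n-\delta_n)^+\le\big(\lambda_n^2\mathbb E\xi_n^2\big)^{1/2}\,\mathbb P(\xi_n>\delta_n)^{1/2}.$$
Thus $\{a_1>\delta_n\}$ is negligible too.

Couple the two processes by $A(t)=1+A^\circ(t-a_1)$ for $t\ge a_1$. If $a_1\le\delta_n\le t$, then
$$|Y_n(t)-Y_n^\circ(t-a_1)|\le\varepsilon+1/d_n.$$
By (18), $\{|Y_n(t)-Y_n^\circ(t)|>3\varepsilon\}$ is negligible for every $t>0$. Lemma 5(b) gives (A2). ∎
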